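\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\concat}{{}^{\frown}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bfE}{{\bf E}}
\newcommand{\bfS}{{\bf S}}
\newcommand{\Th}{{\rm Th}}
\newcommand{\IPC}{{\sf IPC}}
\newcommand{\Jan}{{\sf Jan}}
\newcommand{\Sc}{{\sf S}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Mul}{{\rm Mul}}
\newcommand{\val}[1]{\|#1\|}

\begin{document}

\title[Turing Degrees and Factors of the Medvedev Lattice]
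{Turing Degrees and the Logics of Factors of the Medvedev Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sorbi and Terwijn asked whether the factors of the Medvedev lattice by the
Turing degrees all have the same propositional logic. We show that for every
nonzero analytical Turing degree there is a propositional formula that is valid
in its factor and in the factor of no other nonzero Turing degree. The nonzero
Turing degrees give continuum many pairwise incomparable logics, and each of
their logics is $\Pi^2_1$-hard.
\end{abstract}


\maketitle

\section{Introduction} \label{intro}

Medvedev \cite{Medvedev} made Kolmogorov's calculus of problems precise by
identifying a problem with a set of functions, its solutions. The resulting
lattice $\M$ is a Brouwer algebra, in which absurdity is the problem without
solutions. One may instead regard as absurd some problem $\A$ that merely has no
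computable solution. This amounts to passing to the factor $\M/\A$, and
Skvortsova \cite{Skvortsova} proved that a suitable $\A$ yields exactly
intuitionistic logic. The simplest candidates for $\A$ are the problems with a
single solution, such as the halting problem. Their degrees form a copy of the
Turing degrees. In this paper we show that the propositional logic of such a
factor depends on the degree, and that it determines the degree whenever the
latter is definable in second-order arithmetic.

For background we refer to Sorbi \cite{Sorbi} and Odifreddi \cite{Odifreddi}. We
write $\sigma\sqsubseteq\tau$ if the string $\sigma$ is an initial segment of
the string or function $\tau$, and $\sigma\concat\tau$ for concatenation. Sets
of numbers are identified with their characteristic functions. The remaining
notation falls into four groups.

{\em Medvedev degrees}: For {\em mass problems\/} $\A,\B\subseteq\omega^\omega$
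we write $\A\leq_M\B$ if some Turing functional maps $\B$ into $\A$. The degrees
of this preorder form $\M$. Its operations are induced by
\begin{align*}
\A+\B &= \{f\oplus g: f\in\A,\ g\in\B\},\\
\A\times\B &= 0\concat\A\cup 1\concat\B,\\
\A\rightarrow\B &= \{e\concat f:\forall g\in\A\;\Phi_e(f\oplus g)\in\B\}.
\end{align*}
We identify the factor $\M/\A$ with the initial segment below $\A$.

{\em Enumerations}: A function or string $f$ {\em enumerates\/} the set of all
$n$ such that $n+1$ is a value of $f$, so that the value $0$ is a blank. Let
$\E_B$ be the set of functions that enumerate $B\subseteq\omega$. Its degree is
a {\em degree of enumerability}, and is nonzero precisely when $B$ is not c.e.
The degree of a singleton $\{f\}$ is a {\em degree of solvability}. It is the
degree of enumerability of the graph of $f$. We use Selman's theorem
\cite{Selman} in the following form: $\E_A\leq_M\E_B$ if and only if $A$ is
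c.e.\ in every enumeration of $B$.

{\em Logics}: In $\M/\A$ the connectives $\wedge,\vee,\rightarrow,\bot$ are
interpreted by $+,\times,\rightarrow,\A$, and $\neg p$ abbreviates
$p\rightarrow\bot$. The theory $\Th(\M/\A)$ consists of the formulas that always
evaluate to the least degree. $\IPC$ is intuitionistic propositional logic, and
$\Jan$ is $\IPC+\neg p\vee\neg\neg p$.

{\em Definability}: A set is {\em analytical\/} if it is definable without
parameters in second-order arithmetic. This includes all c.e., arithmetical and
hyperarithmetical sets. If $A$ is analytical we call the degree of $\{A\}$
analytical too. A $\Sigma^2_1$ ($\Pi^2_1$) formula is a second-order formula
preceded by an existential (universal) quantifier over subsets of $2^\omega$.

Sorbi and Terwijn asked which logics have the form $\Th(\M/\A)$, and singled out
the following case.

\begin{question}[{\cite[Section 2]{SorbiTerwijn}}] \label{question}
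Is $\Th(\M/\bfS)$ one and the same logic for all nonzero degrees of solvability
$\bfS$, and in that case which logic is it?
\end{question}

\noindent
Our main result gives a negative answer.

\begin{theorem} \label{main}
For every analytical degree of solvability $\bfS$ there are propositional
formulas $\varphi$ and $\psi$ such that for every nonzero degree of
enumerability $\bfE$, and in particular for every nonzero degree of solvability,
$$
\varphi\in\Th(\M/\bfE)\Longleftrightarrow\bfE\leq_M\bfS,
\qquad
\psi\in\Th(\M/\bfE)\Longleftrightarrow\bfS\leq_M\bfE.
$$
\end{theorem}

\section{Summary of results and questions} \label{summary}

The first three items below are earlier results, and the others are proved here.

\begin{itemize}
\itemsep 2mm

\item (Skvortsova \cite{Skvortsova}) Some factor of $\M$ has theory $\IPC$.
Kuyper \cite{Kuyper} obtained such factors from computably independent sets.

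\item (Sorbi and Terwijn \cite{SorbiTerwijn}) The factors of $\M$ have
infinitely many different theories. For a nonzero degree of solvability $\bfS$
one has $\Th(\M/\bfS)\subsetneq\Jan$.

\item (Kuyper \cite{Kuyper}, after partial results of Shafer \cite{Shafer}) The
theory of a factor with more than two elements is contained in $\Jan$. This
settled the other specific question of \cite[Section 2]{SorbiTerwijn}.

\item A single formula distinguishes a given nonzero analytical degree of
solvability from all other nonzero degrees of enumerability. For example, the
nonzero c.e.\ Turing degrees have pairwise incomparable logics. (Cf.\
Corollary~\ref{single}.)

\item The first equivalence of Theorem~\ref{main} also holds when $\bfS$ is the
degree of enumerability of an analytical set. (Cf.\ Corollary~\ref{enum}.)

\item The degrees of solvability give $2^{\aleph_0}$ pairwise incomparable
logics. (Cf.\ Corollary~\ref{continuum}.)

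\item For every nonzero degree of enumerability $\bfE$ the theory $\Th(\M/\bfE)$
is $\Pi^2_1$-hard. So it is never $\IPC$, nor any other recursively
axiomatizable logic. (Cf.\ Corollary~\ref{hard}.)

\end{itemize}

The plan of the proof is as follows. We write down a formula $\Delta$ whose
solutions must reveal a prescribed set $A$, unless they reveal a solution of an
auxiliary formula $D$. A second formula $\Theta$ can be solved from any guess at
the absurd problem that is correct unless a solution of $D$ turns up. Hence
$\Delta\rightarrow\Theta$ is valid if $A$ solves the absurd problem. If it does
not, every algorithm can be made to act on false information about the absurd
problem, and doing this three times defeats the algorithm. For $\psi$ we force
the algorithm to predict facts about $A$.

Several ingredients have precedents. Our countermodels use hereditary families
of sets, as in Medvedev's finite problems \cite{Medvedev1962} and Skvortsov's
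infinite problems \cite{Skvortsov}. Almeida and Knudstorp \cite{AK} proved both
of the corresponding logics undecidable by coding tilings, and Pawlowski
\cite{Pawlowski} did so independently for Medvedev's. This is the closest
precedent for Section~\ref{coding}, where we have to deal with arbitrary mass
problems instead of a given class of frames. The formulas of
Section~\ref{negation} are modelled on the antecedents of Scott's formula and of
Ceitin's realizable formula, cf.\ Plisko \cite{Plisko}. Lemma~\ref{gluing}
combines countermodels along incompatible degrees, in the spirit of
\cite{Skvortsova,Kuyper}.

\medskip
{\bf Questions:}
\begin{itemize}
\itemsep 2mm
\item Does the second equivalence of Theorem~\ref{main} extend to the degrees of
enumerability of analytical sets?
\item Is there a least logic among the $\Th(\M/\bfS)$ with $\bfS$ a degree of
solvability?
\end{itemize}

\section{Computability theoretic preliminaries} \label{prelim}

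From now on $B$ is a set that is not c.e., and $\bot$ is interpreted by
$\E=\E_B$. None of the formulas that we construct depends on $B$.

A {\em valuation\/} assigns to each variable $p$ a mass problem
$\val{p}\leq_M\E$, and thereby to each formula $\chi$ a mass problem
$\val{\chi}$, whose elements are the {\em solutions\/} of $\chi$. Thus
$\chi\in\Th(\M/\E)$ if and only if $\chi$ has a computable solution under every
valuation. An enumeration of $B$ computes a solution of any formula. We refer to
this as {\em ex falso}. In particular every formula has solutions. From an
$\IPC$-derivation, solutions of its hypotheses, and ex falso reductions for its
variables, one can compute a solution of its conclusion.

A solution of a disjunction {\em chooses\/} a disjunct and then solves it. A
solution of an implication is a program with an oracle. We often run it on
finite initial segments of its arguments. Whatever it does on these, it does on
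all their extensions. A {\em search\/} for $\chi$ is a computation that either
never produces any output, in which case it {\em fails}, or else outputs a
solution of $\chi$.

For two kinds of formulas we present solutions as {\em lists}, i.e.\ sequences
in which blanks are allowed. An {\em axiom\/} for $\neg p$ is a pair
$(\sigma,n)$. It is {\em sound\/} if $n\in B$ or $\sigma$ has no extension in
$\val{p}$. A set of axioms {\em gives $n$ on $a$\/} if it contains some
$(\sigma,n)$ with $\sigma\sqsubseteq a$, and it is {\em complete\/} if it gives
every $n\in B$ on every $a\in\val{p}$. The solutions of $\neg p$ are the lists
of complete sets of sound axioms.

A list for $p\rightarrow\bigvee_{i\in I}\neg c_i$ consists of {\em choices\/}
$(\sigma,i)$ and {\em axioms\/} $(\sigma,\tau,i,n)$, with $i\in I$. It is a
solution if the following hold.
\begin{enumerate}[\rm (L1)]
\item Each axiom is sound: if $\sigma$ has an extension in $\val{p}$ and $\tau$
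has one in $\val{c_i}$, then $n\in B$.
\item For each $a\in\val{p}$ there is a choice $(\sigma,i)$ with
$\sigma\sqsubseteq a$.
\item If $(\sigma,i)$ is a choice, $\sigma\sqsubseteq a\in\val{p}$,
$c\in\val{c_i}$ and $n\in B$, then there is an axiom $(\sigma',\tau,i,n)$ with
$\sigma'\sqsubseteq a$ and $\tau\sqsubseteq c$.
\end{enumerate}
One passes from programs to lists by recording finite computations, and back by
following the first applicable choice and all applicable axioms for it. These
translations do not depend on the valuation, and we use them tacitly.

A valuation is {\em standard\/} if each $\val{p}$ has the form $N_p\times\E$.
The solutions in $0\concat N_p$ are {\em proper\/} and those in $1\concat\E$ are
{\em improper}. We call $p$ {\em dead\/} if $N_p=\emptyset$, {\em alive\/} if
$N_p=\omega^\omega$, and {\em pending\/} if $N_p=\E$. The constant zero function
is denoted by $*$. It solves every variable that is alive, and each of its
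initial segments extends to a solution of a pending variable.

\begin{lemma} \label{gluing}
Suppose that for comeager many $Z$, no $Z$-computable function solves $\chi$
under all standard valuations simultaneously. Then $\chi\notin\Th(\M/\E)$.
\end{lemma}
\begin{proof}
Let $Z$ range over $\mathbb{Z}^\omega$, which is computably homeomorphic to
$\omega^\omega$, and fix $f\in\E$. Translations are homeomorphisms, so there is
an $h$ such that all the functions $Z_e=h+e\cdot f$, $e\in\omega$, lie in the
given comeager set. For each $e$ choose a standard valuation
$\val{p}_e=N_p^e\times\E$ under which $\Phi_e(e\concat Z_e)$ is not a solution
of $\chi$. Define a standard valuation by
$$
N_p=\{e\concat(Z_e\oplus a):e\in\omega,\ a\in N_p^e\}.
$$
With oracle $e\concat Z_e$ we can translate $\val{p}_e$ into $\val{p}$ and back,
uniformly in $e$. Indeed, a proper solution with a label $e'\neq e$ provides
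$f=(Z_{e'}-Z_e)/(e'-e)$, and the other cases are immediate. By induction there
are such translations for every formula. A computable element of $\val{\chi}$
would therefore give a functional that maps $e\concat Z_e$ into $\val{\chi}_e$
for all $e$. Taking for $e$ an index of this functional gives a contradiction.
\end{proof}

We use the lemma together with a standard fact. If a set $C$ is not c.e.\ in
$g$, then it is not c.e.\ in $g\oplus Z$ for comeager many $Z$. For otherwise
some machine enumerates $C$ from $g\oplus Z$ for a set of $Z$ that is dense
above some string $\sigma$, and then $g$ enumerates $C$ by trying all extensions
of $\sigma$. Considering $C\oplus\overline{C}$ gives the same fact with
``computable'' in place of ``c.e.''

\section{Two lemmas on negation} \label{negation}

In Sections \ref{negation}--\ref{lower} the valuation is arbitrary. Let
$$
\Sc(p,q)=(\neg p\rightarrow q)\rightarrow\neg p\vee\neg q.
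$$

\begin{lemma} \label{scott}
From a solution $z$ of $\Sc(p,q)$ one can uniformly enumerate sets $U_p$ and
$U_q$ of sound axioms for $\neg p$ and $\neg q$, at least one of which is
complete.
\end{lemma}
\begin{proof}
For a finite set $F$ let $x(a,b,w,F)$ be the following program with oracles
$a,b,w$. On input a list $u$, it waits until either $u$ gives all of $F$ on $a$,
or a nonzero value of $w$ appears. If the former happens first, it outputs $b$.
If the latter happens first, it regards the rest of $w$ as a program and applies
it to $u$.

Run $z$ on all the finite approximations $x(\sigma,\tau,0^t,F)$. If $z$ chooses
$\neg p$ and gives a number $n\in F$ on $\sigma$, put $(\sigma,n)$ into $U_p$.
If $z$ chooses $\neg q$ and gives $n$ on $\tau$, put $(\tau,n)$ into $U_q$.

To check soundness, let $w=0^t1\concat x_0$, where $x_0$ solves
$\neg p\rightarrow q$. In the first case, suppose that
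$\sigma\sqsubseteq a\in\val{p}$ and $n\notin B$. No solution of $\neg p$ gives
all of $F$ on $a$. So for any $b\sqsupseteq\tau$ the program $x(a,b,w,F)$ acts
like $x_0$ and solves $\neg p\rightarrow q$. Hence the output of $z$ is sound
and $n\in B$, a contradiction. In the second case, suppose that
$\tau\sqsubseteq b\in\val{q}$. For any $a\sqsupseteq\sigma$ the program
$x(a,b,w,F)$ solves $\neg p\rightarrow q$, whichever event happens first. Hence
$n\in B$.

Finally, suppose that $U_p$ does not give $n\in B$ on $a\in\val{p}$, and that
$U_q$ does not give $n'\in B$ on $b\in\val{q}$. Then $x(a,b,*,\{n,n'\})$ solves
$\neg p\rightarrow q$, and either choice of $z$ on it is contradictory.
\end{proof}

The second lemma allows one to act on a guess that $F\subseteq B$ without the
risk of producing a wrong output. For
$\varepsilon=(\varepsilon_1,\varepsilon_2,\varepsilon_3)\in\{0,1\}^3$ let
\begin{align*}
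\gamma&=\neg(b_1\wedge b_2\wedge b_3)\wedge
\bigwedge_{l=1}^3(\neg b_l\rightarrow y_{l,0}\vee y_{l,1}),\\
q_\varepsilon&=\bigwedge_{l=1}^3(\neg b_l\wedge\neg y_{l,\varepsilon_l}).
\end{align*}

\begin{lemma} \label{ceitin}
From a solution of $\gamma$ one can uniformly enumerate triples
$(\varepsilon,F,Q)$, where $F$ is a finite set and $Q$ is a program with that
solution as oracle, such that:
\begin{enumerate}[\rm (i)]
\item on every solution of $q_\varepsilon$ the program $Q$ is a search for
$\bot$, and this search succeeds if $F\subseteq B$;
\item at least one of the triples has $F\subseteq B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_0$ be the given solution of the first conjunct, and $z_1,z_2,z_3$ those
of the others. An {\em $\varepsilon$-pair\/} is a pair $(l,r)$, where $r$ is a
finite list for $\neg b_l$ on which $z_l$ chooses $y_{l,\varepsilon_l}$. Suppose
that one axiom is picked from each member of a set of $\varepsilon$-pairs. A
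{\em clash\/} consists of three picked axioms $(\sigma_l,n_l)$, coming from
pairs with first entries $l=1,2,3$, such that $z_0$ enumerates $n_1$ on
$(\sigma_1,\sigma_2,\sigma_3)$. A finite set $\RR$ of $\varepsilon$-pairs is a
{\em cover\/} if every way of picking has a clash. The covers can be enumerated.
In a cover at least one list is sound, since otherwise we could pick only
unsound axioms, and a clash would contradict the correctness of $z_0$.

For each cover $\RR$ we enumerate $(\varepsilon,F,Q)$, where $F$ is the set of
all $n$ occurring in the axioms $(\sigma,n)$ of $\RR$, and $Q$ acts as follows.
Given solutions $u_l$ of $\neg b_l$ and $u'_l$ of $\neg y_{l,\varepsilon_l}$, it
applies $u'_l$ to the output of $z_l$ on $r\concat u_l$, for every
$(l,r)\in\RR$. If $r$ is sound, this computation enumerates $B$. The program
waits until each of the computations has enumerated all of $F$, and then outputs
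the first of them. If the wait ends then $F\subseteq B$, because one list is
sound. If $F\subseteq B$ then all the lists are sound, so the wait ends and the
output is correct. This proves (i).

Call a set of axioms {\em full\/} if it is sound, complete, and contains
$(\sigma',n)$ whenever it contains $(\sigma,n)$ and $\sigma\sqsubseteq\sigma'$.
The intersection of two full sets is full. Hence for each $l$ there is an
$\varepsilon_l$ such that every full set for $\neg b_l$ contains the axioms of a
finite list on which $z_l$ chooses $y_{l,\varepsilon_l}$. Otherwise $z_l$ could
make no choice on a list of the intersection of two counterexamples.

Let $\RR_\infty$ be the set of $\varepsilon$-pairs all of whose axioms
$(\sigma,n)$ have $n\in B$. If (ii) fails then no finite subset of $\RR_\infty$
is a cover, so by compactness we can pick from all of $\RR_\infty$ without a
clash. Consider the set of all $(\sigma,n)$ with $n\in B$ such that no
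$(\sigma',n)$ with $\sigma'\sqsupseteq\sigma$ was picked from a pair $(l,r)$. It
contains no axiom picked from such a pair, so it is not full, and hence not
complete. Thus there are $f_l\in\val{b_l}$ and $n_l\in B$ such that every
initial segment of $f_l$ has an extension $\sigma_l$ for which $(\sigma_l,n_l)$
was picked from a pair $(l,r)$. But $z_0$ enumerates $n_1$ from finite parts of
$f_1,f_2,f_3$, and this yields a clash.
\end{proof}

\section{Coding structures by formulas} \label{coding}

We identify the number $n$ with $\{n\}\in 2^\omega$. For $g\in 2^\omega$ and
$X\subseteq 2^\omega$ let
$$
\N(g,X)=\langle 2^\omega,\subseteq,\Add,\Mul,G,X\rangle,
$$
where $\Add$ and $\Mul$ are the graphs of addition and multiplication of
numbers, and $G$ holds of the numbers $n$ with $g(n)=1$. Let $\theta$ be a
first-order sentence in this language. We always assume that $\theta$ includes
the following statements: $\subseteq$ is the order of an atomic Boolean algebra;
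$\Add$, $\Mul$ and $G$ hold only of atoms; the atoms, called numbers, form the
nonnegative part of a discretely ordered ring; and an element that contains $0$
and is closed under successor contains all numbers. By Dedekind's argument, a
model of $\theta$ in which every set of numbers is represented by an element is
isomorphic to some $\N(g,X)$. The classes
$$
\PP_\theta=\{g\in 2^\omega:\exists X\;\N(g,X)\models\theta\}
$$
are exactly the $\Sigma^2_1$ subsets of $2^\omega$.

A quadruple {\em names\/} $n$ if at least three of its entries have least
element $n$. Consider the two blocks of variables $\vec x=(x_1,\ldots,x_4)$ and
$\vec y=(x_5,\ldots,x_8)$. Let $\rho(n,y)$ be one of the conditions
$$
\min y=n+1,\qquad n\in y,\qquad n\notin y,\qquad G(n).
$$
The {\em test\/} for $\rho$ is the following pair of formulas.
\begin{itemize}
\item[$\alpha_1$:] $\vec x$ names some $n$, and all four entries $y$ of $\vec y$
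satisfy $\rho(n,y)$.
\item[$\alpha_0$:] $\vec x$ names some $n$, and at most two entries $y$ of
$\vec y$ satisfy $\rho(n,y)$.
\end{itemize}
The {\em zero test\/} is defined in the same way from the condition $\min y=0$,
without reference to $\vec x$. We also use these tests with the two blocks
interchanged.

\begin{lemma} \label{tests}
In $\N(g,X)$ the two formulas of a test define open sets, effectively in $g$.
A tuple satisfying $\alpha_0$ and a tuple satisfying $\alpha_1$ differ in at
least two coordinates.
\end{lemma}
\begin{proof}
For fixed $n$ all the conditions are clopen. If two quadruples name numbers and
differ in at most one entry, they name the same number. Changing one entry of
$\vec y$ changes the count by at most one.
\end{proof}

Choose $k\geq 9$, put $K=\{1,\ldots,k\}$, and choose a finite set $\Sigma$ of
formulas in the variables $x_i$, $i\in K$, written with $\neg,\wedge,\exists$,
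as follows. It is closed under subformulas. It contains $\theta$, all atomic
formulas including equations, and $\neg\alpha_0\wedge\neg\alpha_1$ for every
test. With each $\exists x_j\alpha$ it contains
$\neg(\exists x_j\alpha\wedge\neg\alpha)$. We call this last formula, and also
each $x_i=x_j$ with $i\neq j$, a {\em $j$-witness formula}. Whatever the values
of the other variables, some value of $x_j$ satisfies it. We are free to put
finitely many further sentences into $\Sigma$.

Take propositional variables $d$ and $c_i$, $i\in K$. We think of the indices
$i$ as colours. Take also variables $p^1_{\alpha,I}$ and $p^0_{\alpha,I}$ for
each $\alpha\in\Sigma$ and each $I\subseteq K$ with $|I|\geq 2$ that contains
the indices of the free variables of $\alpha$. Their {\em meanings\/} are
$\alpha$ and $\neg\alpha$, respectively. If $p$ is one of these two variables,
put $I_p=I$ and
$$
\overline{p}=p\rightarrow\bigvee_{i\in I_p}\neg c_i.
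$$
Write $\langle\alpha\rangle$ for $p^1_{\alpha,K}$, and consider the following
Boolean conditions, as far as the formulas in them belong to $\Sigma$.
\begin{enumerate}[\rm (a)]
\item $p^1_{\alpha,I}\leftrightarrow\langle\alpha\rangle$.
\item $\langle\neg\alpha\rangle\leftrightarrow\neg\langle\alpha\rangle$, \
$\langle\alpha\wedge\beta\rangle\leftrightarrow
\langle\alpha\rangle\wedge\langle\beta\rangle$, \
$\langle\alpha\rangle\rightarrow\langle\exists x_j\alpha\rangle$.
\item $\langle x_i=x_i\rangle$ and $\langle x_i=x_j\rangle\rightarrow
(\langle\alpha\rangle\leftrightarrow\langle\alpha'\rangle)$, where $\alpha$ is
atomic and $\alpha'$ results from replacing one occurrence of $x_i$ by $x_j$.
\item $\langle\theta\rangle$.
\end{enumerate}
Put these in classical conjunctive normal form, replace each
$\neg p^1_{\alpha,I}$ by $p^0_{\alpha,I}$, and add the disjunctions
$p^0_{\alpha,I}\vee p^1_{\alpha,I}$. We call the resulting disjunctions of
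variables the {\em clauses}. Let $\Gamma$ be the conjunction of the following
formulas.
\begin{itemize}
\itemsep 1mm
\item[(C)] $\neg(c_i\wedge c_j)$ for $i\neq j$.
\item[(N)] $p^0_{\alpha,I}\wedge p^1_{\alpha,I}\rightarrow
\bigvee_{i\in I}\neg c_i$.
\item[(U)] $\overline{p_1}\wedge\cdots\wedge\overline{p_m}\rightarrow
\bigvee_{i\in K}\neg c_i$ for each clause $p_1\vee\cdots\vee p_m$.
\item[(E)] $\overline{p}\rightarrow(c_j\rightarrow d)\vee
\bigvee_{i\neq j}\neg c_i$, where $p=\langle\alpha\rangle$ for a $j$-witness
formula $\alpha$.
\item[(T)] $\overline{p}\rightarrow\overline{p_0}\vee\overline{p_1}$ for each
test, where $p=p^1_{\neg\alpha_0\wedge\neg\alpha_1,I}$, $p_e=p^1_{\alpha_e,I}$,
and $I$ is the set of indices of the free variables of the test.
\end{itemize}
Put $D_0=\bigvee_{i\in K}(c_i\rightarrow d)$. For a sentence $\beta\in\Sigma$
let $\Lambda_\beta$ be the formula of type (U) for the one-element clause
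$\langle\beta\rangle$.

\begin{theorem} \label{extraction}
Fix a valuation. From a solution of $\Gamma$ and lists $u_i$ of sound axioms for
$\neg c_i$, $i\in K$, one can uniformly compute a search for $D_0$ and a partial
function $g$ with the following property: if all $u_i$ are complete and the
search fails, then $g\in\PP_\theta$.

Given in addition a solution of $\Lambda_\beta$, one can enlarge the search,
without changing $g$, so that the same holds with $\PP_{\theta\wedge\beta}$ in
place of $\PP_\theta$.
\end{theorem}
\begin{proof}
We record the finite computations of the given solution in a propositional
theory. If this theory does not prove $D_0$, we assemble a model of $\theta$
from its classical models.

{\em Step 1: The search.} For each $p=p^e_{\alpha,I}$ and each string $\sigma$
take a new variable $p[\sigma]$, and put
$$
\val{p[\sigma]}=\{a\in\val{p}:\sigma\sqsubseteq a\}\times\E.
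$$
An axiom for $\overline{p}$ is {\em safe\/} if it has the form
$(\emptyset,\tau,i,n)$ with $(\tau,n)$ on the list $u_i$. Safe axioms are sound.
Let $\TT$ consist of the formulas (C), the formulas
$p[\tau]\rightarrow p[\sigma]$ for $\sigma\sqsubseteq\tau$, and the following
implications.

Run the given solution of a conjunct (N), (U), (E) or (T), supplying a string
for each argument $p$, and a finite list with only safe axioms for each argument
$\overline{p}$. In case (T), if $\overline{p_e}$ is chosen, supply a further
string for $p_e$. Suppose that this leads to the choice of a disjunct $Y$ of the
form $\neg c_i$ or $c_j\rightarrow d$. Then $\TT$ contains the implication with
conclusion $Y$ and the following hypotheses:
\begin{itemize}
\item $p[\sigma]$, for each string $\sigma$ supplied for an argument $p$;
\item $\overline{p}$ and all $p[\sigma]\rightarrow\neg c_i$ with $(\sigma,i)$ a
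choice on $r$, for each list $r$ supplied for an argument $\overline{p}$.
\end{itemize}

We can uniformly solve this implication. A solution of $p[\sigma]$ either allows
ex falso or gives an extension of $\sigma$ in $\val{p}$. To a list $r$ we append
the given solution of $\overline{p}$, together with, for each choice
$(\sigma,i)$ on $r$, the axioms $(\sigma',\tau,i,n)$ with
$\sigma'\sqsupseteq\sigma$ obtained by running the given solution of
$p[\sigma]\rightarrow\neg c_i$. The result satisfies (L1)--(L3). So all the
finite arguments have been extended to solutions, and on these we obtain a
solution of $Y$.

The search looks for an $\IPC$-derivation of $D_0$ from $\TT$, and outputs the
corresponding solution. From now on we assume that $\TT\nvdash D_0$ and that all
$u_i$ are complete.

{\em Step 2: Classical models.} Let $\Omega_i$ be the space of classical truth
assignments that satisfy $\TT$ and $c_i$. These spaces are pairwise disjoint,
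compact, and $\Pi^0_1$ relative to the given data. By Glivenko's theorem, a
negated formula that follows classically from $\TT$ also follows in $\IPC$. In
particular $\Omega_i\neq\emptyset$, since otherwise $\TT\vdash\neg c_i$ and so
$\TT\vdash D_0$.

Let $\vec\mu\in\prod_{i\in K}\Omega_i$. Say that $p$ {\em holds at\/} $\vec\mu$
if there is an $a\in\val{p}$ such that $\mu_i\models p[\sigma]$ for all
$\sigma\sqsubseteq a$ and all $i\in I_p$. Let $x_p(\vec\mu)$ list all safe axioms
for $\overline{p}$ and all choices $(\sigma,i)$ with $i\in I_p$ and
$\mu_i\not\models p[\sigma]$. This list is computed from the $\mu_i$,
$i\in I_p$, and the given data. If $p$ does not hold at $\vec\mu$, it solves
$\overline{p}$. Moreover, every $\mu_j$, $j\in K$, satisfies all hypotheses
arising from finite parts of $x_p(\vec\mu)$. Indeed $\mu_j\models\neg c_i$ for
$i\neq j$, which takes care of $\overline{p}$ because $|I_p|\geq 2$, and of the
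choices $(\sigma,i)$ with $i\neq j$. For a choice $(\sigma,j)$ we have
$\mu_j\not\models p[\sigma]$.

Since $\mu_j\models\TT$ and $\mu_j\models c_j$, a computation whose hypotheses
are true in $\mu_j$ cannot choose $\neg c_j$. This has three consequences.
\begin{enumerate}[\rm 1.]
\item By (N), $p^0_{\alpha,I}$ and $p^1_{\alpha,I}$ do not both hold at
$\vec\mu$.
\item By (U), some member of each clause holds at $\vec\mu$.
\item In (T), if $p$ does not hold at $\vec\mu$, then the given solution chooses
on $x_p(\vec\mu)$ some $\overline{p_e}$ such that $p_e$ does not hold at
$\vec\mu$.
\end{enumerate}
Next we claim:
\begin{enumerate}[\rm 1.]
\setcounter{enumi}{3}
\item For $p$ and $j$ as in (E), one can make $p$ hold at $\vec\mu$ by changing
only $\mu_j$.
\end{enumerate}
Suppose not. List all safe axioms, the choices $(\sigma,i)$ with $i\neq j$ and
$\mu_i\not\models p[\sigma]$, and the choices $(\sigma,j)$ such that no member
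of $\Omega_j$ satisfies $p[\sigma]$. By compactness of $\Omega_j$ this list
satisfies (L2), so it solves $\overline{p}$. On a finite part of it the solution
of (E) chooses a disjunct. Each $\mu_i$ with $i\neq j$ satisfies the resulting
hypotheses, so the disjunct is $c_j\rightarrow d$. Now all the hypotheses are
derivable from $\TT$ and $c_j$. For $\overline{p}$ and the choices $(\sigma,i)$
with $i\neq j$ use (C), and for the choices $(\sigma,j)$ note that
$\TT\vdash\neg(p[\sigma]\wedge c_j)$ by Glivenko's theorem. Hence
$\TT\vdash c_j\rightarrow d$, a contradiction.

{\em Step 3: A model of $\theta$.} Write $\vec\mu\Vdash\alpha$ if
$\langle\alpha\rangle$ holds at $\vec\mu$. By 1 and 2, conditions (a)--(d) are
true at every $\vec\mu$. By (a), whether $\vec\mu\Vdash\alpha$ depends only on
the coordinates that belong to free variables of $\alpha$.

Call $\mu_i\in\Omega_i$ and $\mu_j\in\Omega_j$ {\em adjacent\/} if $i\neq j$ and
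they make $x_i=x_j$ hold. By (c), adjacency is symmetric, and it is transitive
on points of three different colours. By 4, each point has a neighbour of every
other colour. It follows that two points of different colours in the same
connected component are adjacent. For a shortest path between them alternates
between two colours, and a neighbour of its first point in a third colour is
adjacent to all its points, in particular to both ends.

Let $\mathfrak{A}$ be the set of components, and let $\widehat\mu$ be the
component of $\mu$. Every component meets every $\Omega_i$. For a relation
symbol $R$, whether $\vec\mu\Vdash R(x_{i_1},\ldots,x_{i_n})$ depends only on the
sequence of components $\widehat\mu_{i_1},\ldots,\widehat\mu_{i_n}$. To compare
two such instances, take $n$ distinct colours occurring in neither, which is
possible as $n\leq 3$ and $k\geq 9$. Represent the components in these colours,
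and use (c) to replace the arguments one at a time. Thus $\mathfrak{A}$ becomes
a structure, and by induction on $\alpha\in\Sigma$, using (b) and 4,
$$
\vec\mu\Vdash\alpha\Longleftrightarrow
\mathfrak{A}\models\alpha(\widehat\mu_1,\ldots,\widehat\mu_k).
$$
By (d), $\mathfrak{A}\models\theta$.

{\em Step 4: The model is standard.} Say that a test {\em accepts\/} a tuple
$\vec\mu$ if the solution of its formula (T) chooses $\overline{p_0}$ on
$x_p(\vec\mu)$, and {\em rejects\/} it if it chooses $\overline{p_1}$. These are
open conditions on the coordinates of the test, and they are c.e.\ in the given
data. By 3, tuples satisfying $\alpha_1$ are accepted and tuples satisfying
$\alpha_0$ are rejected. So if $\vec x$ names $n$ and the tuple is not rejected,
at least three entries of $\vec y$ satisfy $\rho(n,y)$.

Let $C$ be any set of numbers of $\mathfrak{A}$. For each number $n$ fix a
quadruple in the first block that names $n$. Use the test for $n\in y$ if
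$n\in C$, and the test for $n\notin y$ otherwise. The quadruples in
$\Omega_5\times\cdots\times\Omega_8$ that are not rejected together with this
name form a closed set. Finitely many of these sets always have a common point:
take four representatives of an element of $\mathfrak{A}$ that agrees with $C$
on the finitely many numbers involved. By compactness one quadruple lies in all
of them. At each number, at least three of its entries agree with $C$. Hence $C$
is represented by a Boolean combination of these four elements. We conclude that
$\mathfrak{A}\cong\N(g,X)$ for some $g$ and $X$, and so $g\in\PP_\theta$.

{\em Step 5: Computing $g$.} An {\em $n$-chain\/} is a sequence of quadruples
$\vec\nu_0,\ldots,\vec\nu_{n+1}$, taken alternately from the two blocks, such
that $\vec\nu_0$ is not rejected by the zero test, and no pair
$(\vec\nu_m,\vec\nu_{m+1})$ is rejected by the test for the successor condition.
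By induction, $\vec\nu_m$ names $m$. Chains exist, since we may let $\vec\nu_m$
consist of four representatives of $m$. The test for $G$ accepts
$(\vec\nu_n,\vec\nu_{n+1})$ for all $n$-chains if $g(n)=1$, and rejects it for
all $n$-chains if $g(n)=0$. The $n$-chains form a $\Pi^0_1$ class in Cantor
space relative to the given data, uniformly in $n$. So both of these statements
are c.e.\ in the data, and waiting for one of them computes $g(n)$. This
procedure defines a partial function whether or not our assumptions hold.

Finally, given a solution of $\Lambda_\beta$, add its computations to $\TT$. If
the enlarged search fails, so does the original one, and the construction now
yields a model of $\theta\wedge\beta$. The spaces $\Omega_i$ can only shrink,
while acceptance and rejection are unchanged. Hence the new chains are among the
old ones, and the new model has the same $g$.
\end{proof}

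\section{Lower cones} \label{lower}

Take three copies $\Gamma^j,D_0^j,\Lambda^j_\beta$, $j<3$, of the formulas
above, in disjoint sets of variables. With new variables $a_0,a_1,a_2$ define
\begin{align*}
\Delta&=\bigwedge_{j<3}\Gamma^j\wedge
\bigwedge_{j<3,\,i\in K}(c^j_i\rightarrow a_j)\wedge
\bigwedge_{j<l<3}\Sc(a_j,a_l),\\
D&=D_0^0\vee D_0^1\vee D_0^2,\\
\Theta&=\gamma\rightarrow\bigvee_\varepsilon(q_\varepsilon\rightarrow D),
\end{align*}
and let $\varphi_\theta=\Delta\rightarrow\Theta$. This formula is computable
from $\theta$.

\begin{theorem} \label{lowercone}
\mbox{}
\begin{enumerate}[\rm (i)]
\item If $\E\leq_M\PP_\theta$ then $\varphi_\theta\in\Th(\M/\E)$.
\item If $\varphi_\theta\in\Th(\M/\E)$ then $B$ is c.e.\ in every
$g\in\PP_\theta$.
\end{enumerate}
\end{theorem}

We prove (i) here and (ii) in the next section. Suppose that a solution of
$\Delta$ is given. For each $j$, Lemma~\ref{scott} yields two sets of sound
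axioms for $\neg a_j$. Call the copy $j$ {\em good\/} if their union is
complete. Among any two copies one is good, so {\em at least two of the three
copies are good}. Composing with the solutions of $c^j_i\rightarrow a_j$ gives
lists of sound axioms for the $\neg c^j_i$, which are complete if $j$ is good.
Applying Theorem~\ref{extraction} to the three copies in parallel, we obtain a
search for $D$ and partial functions $g^0,g^1,g^2$. If the search fails then
$g^j\in\PP_\theta$ for every good $j$.

\begin{lemma} \label{theta}
Suppose we are given a search for $D$ and an enumeration of a set $B'$, where
$B'=B$ if the search fails. Then we can uniformly compute a solution of
$\Theta$.
\end{lemma}
\begin{proof}
Given a solution of $\gamma$, wait until the search begins its output or
Lemma~\ref{ceitin} provides a triple $(\varepsilon,F,Q)$ with $F\subseteq B'$.
One of the two happens. In the first case we can solve any disjunct. In the
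second case choose $q_\varepsilon\rightarrow D$. Given a solution of
$q_\varepsilon$, run the search and $Q$ in parallel. If the search fails then
$F\subseteq B$, so one of them begins an output. That output solves $D$, either
directly or by ex falso.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowercone}\,{\rm (i)}]
Let $\Psi$ map $\PP_\theta$ into $\E$. Given a solution of $\Delta$, let $B'$ be
the set of numbers enumerated by at least two of the possibly partial functions
$\Psi(g^j)$. If the search for $D$ fails, two of these functions enumerate $B$,
so $B'=B$. Now apply Lemma~\ref{theta}.
\end{proof}

\section{Countermodels} \label{counter}

Fix three models $\N_j=\N(g_j,X_j)$ of $\theta$, one for each copy. We construct
solutions of $\Delta$ and $\gamma$ that follow a script. The script makes claims
about $B$, and the solutions remain correct when certain false claims are
withdrawn.

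A {\em script\/} is a finite or infinite sequence, whose positions $t$ we call
times. It starts with some number of {\em idle\/} terms, followed by nonempty
{\em phases\/} $0,1,2,3$ in this order, not all of which need be reached. A term
at time $t$ in phase $h$ records $h$, a finite set $F_t$, and a number $v_h$,
the {\em marker\/} of the phase. From phase $1$ on the terms also record a fixed
$\varepsilon\in\{0,1\}^3$, and from phase $2$ on a fixed {\em selected\/} copy
$m<3$. An infinite script is {\em correct\/} if it is entirely idle, or if its
last phase $h$ satisfies
$$
v_h\in B,\qquad F_t=B\cap\{0,\ldots,t\}\text{ throughout phase }h,\qquad
v_{h'}\notin B\text{ for }h'<h.
$$

Let $W=K\times 2^\omega$ and $W_i=\{i\}\times 2^\omega$. We regard numbers as
codes of clopen subsets of $W$. The {\em value\/} of a sequence of clopen sets
is their intersection. An {\em $I$-tuple from\/} $S\subseteq W$ is an element of
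$\prod_{i\in I}(S\cap W_i)$, viewed as an assignment to the $x_i$, $i\in I$.

The standard valuations that {\em belong to\/} a correct script with last phase
$h$ are defined as follows, where the entirely idle script counts as $h=0$.
\begin{itemize}
\itemsep 1mm
\item Suppose that copy $j$ is not selected. Then $a_j$ and the $c^j_i$ are
dead. For each of its variables $p=p^e_{\alpha,I}$, the set $N_p$ consists of
the sequences such that every $I$-tuple from their value satisfies the meaning
of $p$ in $\N_j$. The set $N_{d^j}$ consists of the sequences whose value
includes no $W_i$.
\item If $h=2$, the selected copy $m$ is treated in the same way, except that
$a_m$ is alive and $N_{c^m_i}$ consists of the sequences with value included in
$W_i$.
\item If $h=3$, let $s$ be the first time of phase $3$ and choose any point
$\xi\in W$. Then $a_m$ is alive, and for every variable $p$ of $\Gamma^m$,
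including $c_i^m$ and $d^m$, the set $N_p$ consists of the sequences whose first
$s$ sets contain $\xi$.
\item If $h=0$, all variables of $\gamma$ are alive. If $h\geq 1$, then $b_h$ is
dead and the other $b_l$ are pending, while $y_{l,\varepsilon_l}$ is dead for
$l\neq h$ and the remaining $y_{l,e}$ are alive.
\end{itemize}

Every program below finishes by ex falso as soon as it receives an improper
solution of a variable as an argument. So we only describe what it does on
proper ones.

\begin{lemma} \label{solvegamma}
There are Turing functionals that map each correct script reaching phase $0$ to
a solution of $\gamma$, and each correct script reaching phase $1$ to a solution
of $q_\varepsilon$, under all valuations belonging to the script.
\end{lemma}
\begin{proof}
For $\neg(b_1\wedge b_2\wedge b_3)$, enumerate the sets $F_t$ of phase $0$. This
is correct if $h=0$, and if $h\geq 1$ one argument is improper.

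For $\neg b_l\rightarrow y_{l,0}\vee y_{l,1}$, let $u$ be the argument. If for
some time $t$ in phase $0$ the first $t$ items of $u$ give $v_0$ on $*$, choose
$y_{l,0}$. If phase $1$ is reached without this happening, choose
$y_{l,1-\varepsilon_l}$. In both cases output $*$. If $h=0$ the first case
occurs. If $h\geq 1$ and $l\neq h$ it cannot occur, since $b_l$ is pending and
$v_0\notin B$. If $l=h$ both disjuncts are alive. So the output is always
correct.

Now let $h\geq 1$. We solve $\neg b_l$ by deleting the first value of the
argument. We solve $\neg y_{l,\varepsilon_l}$ by enumerating the sets $F_t$ of
phase $l$. This is correct because proper arguments exist only for $l=h$.
\end{proof}

\begin{lemma} \label{solvescott}
Consider a standard valuation. Suppose we are given a list $u$ of sound axioms
for $\neg p$ and a process that may send a signal. Suppose that the signal is
sent if $u$ is incomplete, and is sent only if $q$ is dead. Then we can
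uniformly compute a solution of $\Sc(p,q)$.
\end{lemma}
\begin{proof}
On input $x$, wait for the signal or for the first value of $x(u)$. One of them
comes. Every finite part of $u$ extends to a solution of $\neg p$, so if that
value is $0$ then $q$ has a proper solution. Then $u$ is complete, and we choose
$\neg p$ and output $u$. In the other cases choose $\neg q$, and on proper
arguments output $x(u)$ without its first value. If proper arguments exist, then
there is no signal, $u$ is complete, and $x(u)$ is an improper solution of $q$.
So the output enumerates $B$.
\end{proof}

\begin{lemma} \label{solvedelta}
There is a Turing functional that, given $g_0,g_1,g_2$, maps each correct script
to a solution of $\Delta$ under all valuations belonging to the script. The same
holds for $\Lambda^j_\beta$ if $\N_j\models\beta$.
\end{lemma}
\begin{proof}
For $c^j_i\rightarrow a_j$ output $*$. For $\Sc(a_j,a_l)$ use
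Lemma~\ref{solvescott}, with the list that treats only the improper solutions of
$a_j$, and send the signal if the script selects $j$. It remains to deal with
(C), (N), (U), (E) and (T) in one copy, whose index we suppress. The formula
$\Lambda_\beta$ is treated like (U).

For a string $\sigma$ let $[\sigma]=\emptyset$ if $\sigma$ begins with a nonzero
value. Otherwise let $[\sigma]\subseteq W$ be the intersection of the sets coded
by its terms after the first. With each argument we associate clopen sets $S_t$
and $S'_t$, the latter only for $t$ in phase $2$. For a proper solution of a
variable, both are the intersection of its first $t$ sets. For a list, using
only its first $t$ items, put
\begin{align*}
S_t&=W-\bigcup\{[\sigma]\cap W_i:(\sigma,i)\text{ is a choice}\},\\
S'_t&=W-\bigcup\{[\sigma]\cap[\tau]:(\sigma,\tau,i,v_2)\text{ is an axiom}\}.
\end{align*}
Below, $S_t$ and $S'_t$ denote the intersections of these sets over all
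arguments received so far. The program is as follows.
\begin{itemize}
\item At a disjunction, search for a time $t$ and a disjunct that is
{\em justified\/} at $t$, and choose it. Here $\neg c_i$ is justified if
$S_t\cap W_i=\emptyset$, and $c_j\rightarrow d$ is justified if
$W_j\not\subseteq S_t$. The disjunct $\overline{p_e}$ of (T) is justified if all
$I$-tuples from $S_t$ satisfy $\alpha_{1-e}$, which is c.e.\ in $g$ by
Lemma~\ref{tests} and compactness. If the script is seen to reach phase $3$
before anything is found, choose the first disjunct.
\item To solve $\bot$, enumerate $F_t$ for each $t$ in phase $2$ with
$S'_t=\emptyset$, and for each $t$ in phase $3$.
\item To solve $d$, output $0$ followed by the sequence whose set in position
$t$ is $S'_t$ for $t$ in phase $2$, and $W$ for all other $t$.
\end{itemize}

We first check that a disjunct is always chosen. This is clear if $h=3$, so
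suppose $h\leq 2$, and put $S=\bigcap_tS_t$. If there is an argument for $p$,
then all $I_p$-tuples from $S$ satisfy the meaning of $p$. If there is an
argument for $\overline{p}$, then none does. For the set of entries of such a
tuple is the value of a proper solution of $p$, and by (L2) some choice removes
one of the entries from $S$.

It follows in case (N) that $S$ misses some $W_i$, $i\in I$. In case (U) it
misses some $W_i$ because the clause is true in the model under every
assignment. In case (E) it cannot both include $W_j$ and meet all other $W_i$.
In case (T) every $I$-tuple from $S$ satisfies $\alpha_0$ or $\alpha_1$. Any two
of these tuples are connected by changes of one coordinate at a time, so by
Lemma~\ref{tests} they all satisfy the same formula, which defines an open set.
Once $\overline{p_e}$ has been chosen and an argument for $p_e$ received, $S$
misses some $W_i$, $i\in I$. In all cases compactness gives a justified disjunct
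at a finite time.

Next we check the outputs for $\bot$ and $d$. Such an output is required only
after an argument for some $c_i$ has been received. If the copy is not selected,
that argument is improper and there is nothing to prove.

Suppose that the copy is selected and $h=2$. We claim that
$S'=\bigcap_tS'_t$ is included in $S$. Let $(\sigma,i)$ be a choice on an
argument for $\overline{p}$, and let $\zeta\in[\sigma]\cap W_i$. Since
$|I_p|\geq 2$, the string $\sigma$ extends to a proper solution of $p$ with
value $\{\zeta\}$. There is also a proper solution of $c_i$ with this value.
Applying (L3) to these two solutions and $v_2\in B$ gives $\zeta\notin S'$,
which proves the claim. When $\bot$ is required we have $S=\emptyset$, so
$S'_t=\emptyset$ for all large $t$, and we enumerate $B$. When $d$ is required,
$S$ is a proper subset of $W_j$. So the value $S'$ of our output includes no
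$W_i$.

Finally suppose that the copy is selected and $h=3$. We claim that
$\xi\in S'_t$ for all $t$ in phase $2$. For solutions of variables this holds
because $t<s$. For lists, if $\xi\in[\sigma]\cap[\tau]$ then $\sigma$ and $\tau$
extend to solutions, so an axiom $(\sigma,\tau,i,v_2)$ would be unsound, as
$v_2\notin B$. By the claim our output for $\bot$ uses only the sets of phase
$3$, and the first $s$ sets of our output for $d$ contain $\xi$. Hence both are
correct.
\end{proof}

\begin{theorem} \label{deception}
Suppose that $B$ is not c.e.\ in $Z$, and let $s_0\in\omega$. No $Z$-computable
functional maps every correct script with exactly $s_0$ idle terms to a solution
of $\Theta$ under all valuations belonging to the script.
\end{theorem}
\begin{proof}
Suppose that $\Psi$ does. Given a script, we ask $\Psi$ for three successive
answers, using the functionals of Lemma~\ref{solvegamma}.
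\begin{itemize}
\item[0.] Apply its output to the solution of $\gamma$. The answer is the chosen
disjunct $q_\varepsilon\rightarrow D$.
\item[1.] Apply the result to the solution of $q_\varepsilon$. The answer is the
chosen disjunct $c^m_i\rightarrow d^m$.
\item[2.] Apply the result to $c=0\concat(W_i,W_i,\ldots)$. An answer is an
initial segment of the output that either begins with $1$ and then enumerates
$v_2$, or begins with $0$ and then contains a set $V$ with
$W_i\not\subseteq V$.
\end{itemize}

Starting from $s_0$ idle terms, we add finite phases $h=0,1,2$ in turn, so that
$v_h\notin B$ and answer $h$ is obtained from the finite script built so far.
The script records the $\varepsilon$ of answer $0$ and selects the $m$ of answer
$1$. To find phase $h$, consider the set of all $v$ such that some finite phase
$h$ with marker $v$, and with arbitrary sets $F_t$, produces answer $h$. This
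set is c.e.\ in $Z$. It includes $B$, because for $v\in B$ we can continue phase
$h$ forever to a correct script, on which the answer must be given after reading
a finite part. As $B$ is not c.e.\ in $Z$, the set contains some $v\notin B$, as
required.

Now prolong phase $2$ until the script is longer than answer $2$, and add a
phase $3$ that makes the script correct. Choose $\xi\in W_i$, with $\xi\notin V$
if answer $2$ is of the second sort. Under the resulting valuation the arguments
supplied for $\gamma$ and $q_\varepsilon$ are solutions, and $c$ solves $c^m_i$.
So the output should solve $d^m$. But answer $2$ shows that it does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowercone}\,{\rm (ii)}]
Suppose that $\N(g,X)\models\theta$ and that $B$ is not c.e.\ in $g$. Use this
model for all three copies. For comeager many $Z$, the set $B$ is not c.e.\ in
$g\oplus Z$. For such $Z$, a $Z$-computable solution of $\varphi_\theta$ under
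all standard valuations could be composed with the functional of
Lemma~\ref{solvedelta}, contradicting Theorem~\ref{deception} for the oracle
$g\oplus Z$. By Lemma~\ref{gluing}, $\varphi_\theta\notin\Th(\M/\E)$.
\end{proof}

\begin{corollary} \label{enum}
For every analytical set $A$ there is a formula $\varphi$ such that, for all $B$
that are not c.e., $\varphi\in\Th(\M/\E_B)$ if and only if $\E_B\leq_M\E_A$.
\end{corollary}
\begin{proof}
The class of $g\in 2^\omega$ with $A=\{n:\exists m\;g(\langle n,m\rangle)=1\}$
has the form $\PP_\theta$ and has the same Medvedev degree as $\E_A$. Apply
Theorem~\ref{lowercone} and Selman's theorem.
\end{proof}

\section{Upper cones} \label{upper}

Lemma~\ref{ceitin} lets an algorithm profit from a correct guess about $B$. We
now need a way to profit from a wrong one. With new variables, and for
$\kappa,\iota\in\{0,1\}$, put
\begin{gather*}
Y_\kappa=\neg w_{\kappa,0}\vee\neg w_{\kappa,1},\qquad
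R_{\kappa,\iota}=w_{\kappa,\iota}\wedge\neg w_{\kappa,1-\iota},\\
\eta=\Sc(a'_0,a'_1)\wedge\bigwedge_{\kappa<2}
\big((a'_\kappa\rightarrow Y_\kappa)\rightarrow Y_\kappa\big).
\end{gather*}

\begin{lemma} \label{wrongguess}
There is a computation, uniform in a solution of $\eta$ and a finite set $F$,
that halts if $F\subseteq B$. Whenever it halts it returns $\kappa$, $\iota$ and
a program, and if $F\not\subseteq B$ this program solves
$\neg R_{\kappa,\iota}$.
\end{lemma}
\begin{proof}
Lemma~\ref{scott} gives sets $U_\kappa$ of sound axioms for $\neg a'_\kappa$.
Let $x_\kappa$ list the choices $(\sigma,0)$ such that $U_\kappa$ gives all of
$F$ on $\sigma$, and the axioms $(\sigma,\emptyset,0,n)$ with
$(\sigma,n)\in U_\kappa$. If $F\subseteq B$ and $U_\kappa$ is complete, then
$x_\kappa$ solves $a'_\kappa\rightarrow Y_\kappa$. Look for $\kappa$ and a
finite part $r$ of $x_\kappa$ on which the given solution of
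$(a'_\kappa\rightarrow Y_\kappa)\rightarrow Y_\kappa$ chooses some
$\neg w_{\kappa,\iota}$. If $F\subseteq B$, we find them.

From a solution of $R_{\kappa,\iota}$ we get one of $\neg w_{\kappa,1-\iota}$,
and hence a list $x$ that solves $a'_\kappa\rightarrow Y_\kappa$. If
$F\not\subseteq B$, no choice on $r$ applies to a solution of $a'_\kappa$. The
axioms on $r$ are sound, so $r\concat x$ is again a solution. On it we obtain a
solution of $\neg w_{\kappa,\iota}$, which we apply to the given solution of
$w_{\kappa,\iota}$.
\end{proof}

Let $V_0,V_1,\ldots$ be an effective list of the clopen subsets of $2^\omega$,
and put $A^\circ=\{n:A\in V_n\}$. The next lemma is a standard argument about
frequency computation, cf.\ \cite{BGGO}.

\begin{lemma} \label{frequency}
Let $H:\omega^3\rightarrow\{0,1\}^3$. If for every $\vec n$ there is a $j<3$
with $H(\vec n)_j=A^\circ(n_j)$, then $A\leq_T H$.
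\end{lemma}
\begin{proof}
The sets $A$ with this property form a $\Pi^0_1$ class relative to $H$. It has
at most seven members, since eight distinct sets realize all eight membership
patterns on three suitable clopen sets. The members of a finite such class are
computable in $H$.
\end{proof}

Now fix an analytical set $A$. Let $\theta$ say that $G$ holds of exactly one
number, and let $\beta_e$ say that this number $n$ satisfies
$A^\circ(n)\neq e$. Put $\beta_0$ and $\beta_1$ into $\Sigma$, and define
$$
\psi_A=\Delta\wedge\eta\rightarrow\bigvee
\big(\Lambda^j_{\beta_e}\wedge\Lambda^l_{\beta_{e'}}\wedge R_{\kappa,\iota}
\rightarrow\Theta\big),
$$
where the disjunction ranges over $j<l<3$ and $e,e',\kappa,\iota\in\{0,1\}$. To
choose a disjunct is to predict $A^\circ$ at the numbers coded by two copies.

\begin{theorem} \label{uppercone}
$\psi_A\in\Th(\M/\E)$ if and only if $\{A\}\leq_M\E$.
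\end{theorem}
\begin{proof}
Suppose that $\{A\}\leq_M\E$, and let $\Psi$ compute $A^\circ$ from every
enumeration of $B$. Given solutions of $\Delta$ and $\eta$, consider the search
for $D$ and the functions $g^j$ of Section~\ref{lower}. Wait until the search
begins its output, in which case we can solve any disjunct, or until we find
$j<l$ and $n_j,n_l$ with $g^j(n_j)=g^l(n_l)=1$. One of these happens because two
copies are good. In the second case look for a string $\sigma$ such that
$\Psi(\sigma)$ has values $e,e'\in\{0,1\}$ at $n_j,n_l$, and such that the
computation of Lemma~\ref{wrongguess} halts on the set $F$ enumerated by
$\sigma$, say with $\kappa$ and $\iota$. Any long enough initial segment of an
enumeration of $B$ qualifies. Choose the disjunct with these parameters.

Given a solution of its antecedent, enlarge the search for $D$ as in
Theorem~\ref{extraction}, and let $B'$ be the set enumerated by the program of
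Lemma~\ref{wrongguess} on the solution of $R_{\kappa,\iota}$. Suppose that the
enlarged search fails. One of $j$ and $l$ is good, say $j$. Then
$g^j\in\PP_{\theta\wedge\beta_e}$, so $A^\circ(n_j)\neq e$. Hence $\sigma$ does
not extend to an enumeration of $B$, that is, $F\not\subseteq B$, and therefore
$B'=B$. So Lemma~\ref{theta} gives a solution of $\Theta$.

Conversely, suppose that $\{A\}\not\leq_M\E$. By Selman's theorem some $f\in\E$
does not compute $A$. For comeager many $Z$ we have $A\not\leq_T f\oplus Z$, and
$B$ is not c.e.\ in $Z$. Fix such a $Z$, and suppose that $z\leq_T Z$ solves
$\psi_A$ under all standard valuations. By Lemma~\ref{gluing} it suffices to
derive a contradiction.

We solve $\eta$ from an oracle called the {\em control}. The control is either
$f$, or an initial segment of $f$ followed by a stop sign that carries values
$\kappa,\iota$, and then by blanks. If there is no stop, let $a'_0,a'_1$ be
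alive and let the four variables $w$ be dead. If there is a stop, let
$a'_\kappa$ and $w_{\kappa,\iota}$ be alive and the other variables of $\eta$
dead.

For $\Sc(a'_0,a'_1)$ we use Lemma~\ref{solvescott}. The list $u$ treats improper
solutions of $a'_0$ by ex falso, and on proper ones it gives the numbers
enumerated by the control. We send the signal on a stop with $\kappa=0$. For
$(a'_\lambda\rightarrow Y_\lambda)\rightarrow Y_\lambda$ we apply the argument
to $*$ and copy the result. If a stop with $\kappa\neq\lambda$ appears before a
disjunct is chosen, we choose the first one instead. As always, improper
arguments of the chosen negation are treated by ex falso. This is correct if
$a'_\lambda$ is alive. It is also correct if $a'_\lambda$ is dead, since then
the stop appears and both $w_{\lambda,0}$ and $w_{\lambda,1}$ are dead.

For $\vec n\in\omega^3$ take the models $\N_j=\N(\{n_j\},\emptyset)$. Apply $z$
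to the solution of $\Delta$ obtained from the entirely idle script, and to the
solution of $\eta$ obtained from the control $f$. It chooses a disjunct, with
parameters $j,l,e,e',\kappa,\iota$. Let $H(\vec n)$ have the entries $e$ and
$e'$ in places $j$ and $l$, and $0$ in the third place. Then
$H\leq_T f\oplus Z$. By Lemma~\ref{frequency} there is an $\vec n$ for which all
three entries are wrong. For this $\vec n$ we have $\N_j\models\beta_e$ and
$\N_l\models\beta_{e'}$.

Let $s_0$ bound the parts of the script and of the control that were read in
making this choice. Stop the control after $s_0$ terms, with the chosen $\kappa$
and $\iota$. Now our solution of $\eta$ is computable, and $R_{\kappa,\iota}$
has a computable solution too. On every correct script with $s_0$ idle terms,
$z$ still chooses the same disjunct, and Lemma~\ref{solvedelta} supplies
solutions of $\Delta$, $\Lambda^j_{\beta_e}$ and $\Lambda^l_{\beta_{e'}}$. So we
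obtain a solution of $\Theta$ from the script by a $Z$-computable functional.
This contradicts Theorem~\ref{deception}.
\end{proof}

\noindent
Since $\{A\}\equiv_M\E_{A\oplus\overline{A}}$, Theorem~\ref{main} follows from
Corollary~\ref{enum} and Theorem~\ref{uppercone}.

\section{The number and the complexity of the logics} \label{consequences}

\begin{corollary} \label{single}
Let $\bfS$ be a nonzero analytical degree of solvability. There is a formula
that is valid in $\M/\bfS$ and in no other factor by a nonzero degree of
enumerability. In particular, distinct nonzero analytical degrees of solvability
have incomparable logics.
\end{corollary}
\begin{proof}
Take $\varphi\wedge\psi$ from Theorem~\ref{main}.
\end{proof}

\begin{corollary} \label{continuum}
There are $2^{\aleph_0}$ degrees of solvability whose factors have pairwise
incomparable logics.
\end{corollary}
\begin{proof}
By Kleene and Post \cite{KleenePost} there are uniformly arithmetical sets $A_i$
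such that no $A_i$ is computable from the join of the others. For
$C\subseteq\omega$ put $A_C=\{\langle i,n\rangle:i\in C,\ n\in A_i\}$. For
comeager many $C$ we have $C\neq\emptyset$ and
$A_i\not\leq_T C\oplus\bigoplus_{j\neq i}A_j$ for all $i$. For these $C$,
Theorem~\ref{uppercone} gives
$$
\psi_{A_i}\in\Th(\M/\{A_C\})\Longleftrightarrow A_i\leq_T A_C
\Longleftrightarrow i\in C.
$$
The pairs of such sets that are incomparable under inclusion form a comeager
relation on $2^\omega$. By Mycielski's theorem \cite{Mycielski}, a comeager
relation holds between any two distinct members of some perfect set.
\end{proof}

\begin{corollary} \label{hard}
If $B$ is not c.e., then every $\Pi^2_1$ set of numbers is many-one reducible to
$\Th(\M/\E_B)$, by a reduction that does not depend on $B$. If $B$ is also
analytical, then $\Th(\M/\E_B)$ is $\Pi^2_1$-complete.
\end{corollary}
\begin{proof}
From a $\Pi^2_1$ sentence we can compute a sentence $\theta$ such that
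$\PP_\theta=\emptyset$ if the given sentence is true, and $\PP_\theta=2^\omega$
if it is false. By Theorem~\ref{lowercone}, $\varphi_\theta$ is valid in the
first case and not in the second. For the upper bound, note that a valuation of
finitely many variables is coded by one subset of $2^\omega$, and that the
existence of a computable solution is a second-order property of this set and
of $B$.
\end{proof}

\begin{corollary}
There is a propositional formula that is valid in the factor of $\M$ by the
halting problem if and only if the continuum hypothesis fails.
\end{corollary}
\begin{proof}
The continuum hypothesis is $\Sigma^2_1$, as it says that $2^\omega$ has a
linear order in which every element has only countably many predecessors. Apply
the proof of Corollary~\ref{hard} to its negation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. N. Almeida and S. B. Knudstorp,
\textit{Medvedev logic is undecidable}, arXiv:2609.13359, 2026.

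\bibitem{BGGO} R. Beigel, W. I. Gasarch, J. Gill, and J. C. Owings,
\textit{Terse, superterse, and verbose sets},
Information and Computation 103 (1993) 68--85.

\bibitem{KleenePost} S. C. Kleene and E. L. Post,
\textit{The upper semi-lattice of degrees of recursive unsolvability},
Annals of Mathematics 59 (1954) 379--407.

\bibitem{Kuyper} R. Kuyper,
\textit{Natural factors of the Medvedev lattice capturing IPC},
Archive for Mathematical Logic 53 (2014) 865--879.

\bibitem{Medvedev} Yu. T. Medvedev,
\textit{Degrees of difficulty of the mass problems},
Dokl. Akad. Nauk SSSR 104(4) (1955) 501--504.

\bibitem{Medvedev1962} Yu. T. Medvedev, \textit{Finite problems},
Dokl. Akad. Nauk SSSR 142(5) (1962) 1015--1018.

\bibitem{Mycielski} J. Mycielski,
\textit{Independent sets in topological algebras},
Fundamenta Mathematicae 55 (1964) 139--147.

\bibitem{Odifreddi} P. Odifreddi, \textit{Classical recursion theory},
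Vol. 1, North-Holland, 1989.

\bibitem{Pawlowski} P. Pawlowski,
\textit{Medvedev logic is not decidable. It is $\Pi^0_1$-complete. Who would
have guessed?}, arXiv:2609.11576, 2026.

\bibitem{Plisko} V. Plisko,
\textit{A survey of propositional realizability logic},
Bulletin of Symbolic Logic 15(1) (2009) 1--42.

\bibitem{Selman} A. L. Selman, \textit{Arithmetical reducibilities I},
Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik 17 (1971)
335--350.

\bibitem{Shafer} P. Shafer,
\textit{Characterizing the join-irreducible Medvedev degrees},
Notre Dame Journal of Formal Logic 52(1) (2011) 21--38.

\bibitem{Skvortsov} D. P. Skvortsov,
\textit{Logic of infinite problems and Kripke models on atomic semilattices of
sets}, Dokl. Akad. Nauk SSSR 245(4) (1979) 798--801.

\bibitem{Skvortsova} E. Z. Skvortsova,
\textit{A faithful interpretation of the intuitionistic propositional calculus
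by means of an initial segment of the Medvedev lattice},
Sibirsk. Mat. Zh. 29(1) (1988) 171--178.

\bibitem{Sorbi} A. Sorbi,
\textit{The Medvedev lattice of degrees of difficulty},
in: Computability, Enumerability, Unsolvability, London Mathematical Society
Lecture Notes 224, Cambridge University Press, 1996, 289--312.

\bibitem{SorbiTerwijn} A. Sorbi and S. A. Terwijn,
\textit{Intermediate logics and factors of the Medvedev lattice},
Annals of Pure and Applied Logic 155(2) (2008); arXiv:math/0606494.

\end{thebibliography}
\end{document}
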